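\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
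\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\begin{document}
\title{Hodge loci of determinantal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{2n+1}$ be a smooth complex hypersurface of any degree, and
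let $Z\subset X$ be an $n$-dimensional scheme cut out by the maximal minors of
a homogeneous $t\times(t+n)$ matrix. We prove the variational Hodge conjecture
for the class of $Z$. We show that its Hodge locus is smooth at $X$, compute the
codimension, and decide when deforming the matrix accounts for all its tangent
directions. The conjecture and the smoothness are also proved for schemes in
the linkage class of a complete intersection, and for proper intersections of
schemes of these two kinds.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cohomology classes of determinantal subschemes of a
smooth hypersurface. We call a homogeneous ideal of codimension $c$
{\em standard determinantal} when it is the ideal of $t\times t$ minors of a
homogeneous matrix with $t$ rows and $t+c-1$ columns. We call it {\em licci}
when its localization at the irrelevant ideal lies in the linkage class of a
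complete intersection. Let $X=V(f)\subset\PP^{2n+1}$ be a smooth hypersurface
of degree $d$ and let $Z\subset X$ be a subscheme of dimension $n$. The
{\em Hodge locus} $\NL([Z])$ is the germ at $f$ of the analytic scheme of forms
of degree $d$ for which the flat transport of $[Z]\in H^{2n}(X,\QQ)$ is still of
type $(n,n)$.

\vskip 2mm Three problems arise:
\begin{itemize}
\item[(1)] Does the class of $Z$ stay algebraic along $\NL([Z])$?
\item[(2)] Is $\NL([Z])$ smooth, and what is its codimension?
\item[(3)] Does every hypersurface in $\NL([Z])$ contain a deformation of $Z$?
\end{itemize}

Grothendieck's variational Hodge conjecture \cite{Gro} predicts a positive
answer to (1). It holds for semiregular subschemes and sheaves by Bloch
\cite{Bl} and Buchweitz--Flenner \cite{BF}. For complete intersections $Z$ the
three problems are solved in every degree (see Steenbrink \cite{St}, Dan
\cite{Dan} and Kloosterman \cite{Kl}; see also \cite{MV}). For other $Z$ there
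are results of Otwinowska \cite{Ot} and Dan--Kaur \cite{DK}, which require $d$ to
be large with respect to $Z$. If $n=1$, then (1) is the Lefschetz theorem on
$(1,1)$-classes, and the classes of arithmetically Cohen--Macaulay curves are
studied in \cite{CPS}. Determinantal cycles of higher dimension appear in work
of Movasati \cite{Mo} on cubic hypersurfaces. He conjectured that (2) and (3)
have positive answers for a degenerate cubic scroll in the Fermat cubic, and
checked this by computer for $\dim X\le 12$.

\vskip 2mm In Theorem~\ref{main} we prove that the class stays algebraic and
that $\NL([Z])$ is smooth whenever $Z$ is standard determinantal, or licci, or a
proper intersection of such schemes. There is no condition on $n$ or $d$, the
scheme $Z$ may be singular or non-reduced, and $X$ is any smooth hypersurface
containing it. Theorem~\ref{det} gives the codimension in the determinantal case.
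It also shows that deformations of the matrix fill the Hodge locus if $n$ is
odd, and that for $n$ even the defect is a graded piece of a Schur power of the
cokernel of the matrix. The defect can be non-zero (Example~\ref{ex}), so
problem (1) cannot be solved just by deforming $Z$. Corollary~\ref{licci}
answers (3) for licci schemes which are generically complete intersections, and
Corollary~\ref{fermat} proves Movasati's conjecture in all dimensions.

To prove these results we replace $Z$ by a matrix factorization of $f$ whose
endomorphisms are all homotopic to scalars. In the determinantal case it is
obtained from the middle symmetric power of the cokernel of the matrix
(Theorem~\ref{generic}). The idea of deforming a module on a determinantal
scheme instead of the scheme is due to Kleppe \cite{K14}, and related
$\Ext$-modules are computed in \cite{K14} and \cite{KM}. For rank two bundles,
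a cyclicity property close to ours was found and exploited by Mohan Kumar, Rao
and Ravindra \cite{KRR}. Our computation uses the geometric method of Kempf,
Lascoux and Weyman \cite{We}. The last section records what remains open.

\vskip 2mm \noindent {\bf Notation:} We work over $\CC$, with $n\ge1$ and
$d\ge 2$. We put $S=\CC[x_0,\dots,x_{2n+1}]$, write $J(f)$ for the ideal of
partial derivatives of $f$, and $h$ for the hyperplane class. A cohomology
class is {\em algebraic} if it is a rational combination of cycle classes. The
Schur functor of highest weight $\lambda$ is $\Sc_\lambda$, so that
$\Sc_{(i)}=\Sym^i$ and $\Sc_{(1,1)}=\wedge^2$.

\section{Preliminaries}

Here we collect what we need on Hodge loci, matrix factorizations and linkage.
General references are \cite{Vo}, \cite{E80} and \cite{E95}.

\vskip 2mm Let $\varepsilon\in H^1(T_X(-d))$ be the class of the conormal
sequence of $X$, and let
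$$\delta:H^q(\Omega^p_X(k))\longrightarrow H^{q+1}(\Omega_X^{p-1}(k-d))$$
be contraction with $\varepsilon$. For a Hodge class
$\gamma\in H^n(\Omega^n_X)$ we set
$$I(\gamma)=\{g\in S \mid g\cdot\delta^n\gamma=0 \text{ in }
H^{2n}_*(\cO_X)\}.$$
By Serre duality $\delta^n\gamma$ is a linear form on $S_{(n+1)(d-2)}$. If it is
not zero, $I(\gamma)$ is the Artinian Gorenstein ideal which it defines. Since
$h$ comes from $\PP^{2n+1}$, neither $I(\gamma)$ nor $\NL(\gamma)$ changes when
we add a rational multiple of $h^n$ to $\gamma$. The Kodaira--Spencer class of
$g\in S_d$ is $\pm g\varepsilon$. Hence \cite{Vo}, \S5.3 gives
\begin{equation}\label{tangent}
T_f\NL(\gamma)=\{g\in S_d\mid g\cdot\delta\gamma=0\}\subset I(\gamma)_d .
\end{equation}

\vskip 2mm Let $P$ be a polynomial ring, or a localization of one, and let
$f\in P$. A {\em matrix factorization} of $f$ is a finite free module
$\FF=\FF_0\oplus\FF_1$ with an odd endomorphism $D$ such that $D^2=f$. The graded
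commutator $[D,-]$ makes $\End(\FF)$ a $\ZZ/2$-graded complex, whose cohomology
we denote by $H(\FF)=H^0(\FF)\oplus H^1(\FF)$. Let $\gb(\FF)\subset P$ be the
annihilator of the class of the identity. We say that $\FF$ is {\em simple} if
this class generates $H(\FF)$, that is, if
$$H^0(\FF)=P/\gb(\FF)\quad\text{and}\quad H^1(\FF)=0 .$$
We allow $\gb(\FF)=P$, in which case $H(\FF)=0$.

Let $M$ be a finitely generated $P$-module killed by $f$, with a finite free
resolution. The differential of the resolution can be completed, by adding
operators of homological degrees $1,3,5,\dots$, to an operator $D$ with $D^2=f$
(\cite{E80}, Theorem 7.1). We say that the resulting matrix factorization $\FF$
{\em comes from} $M$. It can be chosen homogeneous if the data are graded, and
equivariant if a reductive group acts on them and fixes $f$.

Assume $f\ne0$ and put $R=P/(f)$. By \cite{E80}, Theorem 7.2, $M$ has a free
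$R$-resolution which is eventually the periodic complex $\FF\otimes R$. So the
maximal Cohen--Macaulay module $\coker(\FF_1\to\FF_0)$ is, up to twist, an even
syzygy of $M$. Its ring of endomorphisms, modulo those which lift to
$\FF_0\otimes R$, is $H^0(\FF)$. Moreover $H^i(\FF)$ is the direct limit of the
modules $\Ext^{i+2j}_R(M,M)$ under the operator $\chi$ in the change of rings
sequence
\begin{equation}\label{rings}
\Ext^{i-2}_R(M,M)\xrightarrow{\chi}\Ext^i_R(M,M)\xrightarrow{\rho}
\Ext^i_P(M,M)\xrightarrow{\tau}\Ext^{i-1}_R(M,M)\xrightarrow{\chi}\cdots
\end{equation}
The operator $\chi$ is Yoneda multiplication by $\chi(\id)$. We regard
\eqref{rings} as an exact couple. Its spectral sequence has
\begin{equation}\label{ss}
E_1^i=\Ext^i_P(M,M),\qquad
d_r=\rho\chi^{1-r}\tau:E_r^i\longrightarrow E_r^{i-2r+1}.
\end{equation}
It is functorial and commutes with localization. In the graded case $d_r$
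raises degrees by $r\deg f$. The map $d_1$ is induced by a homotopy for
multiplication by $f$. Thus for $M=P/I$ it sends
$\theta\in\Hom(I,P/I)=E^1_1$ to $\pm\theta(f)$. If moreover $I$ is generated by a
regular sequence, then $E_1^i=\wedge^i(I/I^2)^*$ and $d_1$ is, up to sign,
contraction with the class of $f$ in $I/I^2$.

\begin{lemma}\label{crit}
Suppose that $\Hom_P(M,M)$ is generated by the identity. Then $\FF$ is simple if
and only if $E_\infty^i=0$ for all $i>0$. In this case
$P/\gb(\FF)=E^0_\infty$.
\end{lemma}
\begin{proof}
No non-zero element of $\Ext^*_R(M,M)$ is divisible by all powers of $\chi$.
Therefore $E^i_\infty$ is the quotient of $\Ext^i_R(M,M)$ by the image of $\chi$
and by the elements killed by a power of $\chi$. These quotients vanish for all
$i>0$ exactly when $\Ext_R^*(M,M)$, modulo $\chi$-torsion, is generated over
$P[\chi]$ by the identity.
\end{proof}

\begin{lemma}\label{base}
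Let $P\to S$ be a homomorphism of polynomial rings. Let $\FF$ be a simple matrix
factorization over $P$ such that $P/\gb$ is Cohen--Macaulay of pure codimension
$e$, where $\gb=\gb(\FF)$. Then $\gb S=S$ or $\codim \gb S\le e$. If $\gb S=S$ or
$\codim\gb S=e$, then $\Tor_i^P(P/\gb,S)=0$ for $i>0$, the ring $S/\gb S$ is zero
or Cohen--Macaulay, and $\FF\otimes S$ is simple with ideal $\gb S$.
\end{lemma}
\begin{proof}
The module $P/\gb$ is perfect, so all assertions but the last follow from
\cite{BV}, Theorem 3.5 (they are clear if $\gb S=S$). As $P$ has finite global
dimension, there is a convergent K\"unneth spectral sequence
$\Tor^P_i(H(\FF),S)\Rightarrow H(\FF\otimes S)$. It gives the last one.
\end{proof}

We finish this section with a property of licci ideals. Linkage invariance of
this kind goes back to Buchweitz and Ulrich \cite{BU}; we include a proof.

\begin{proposition}\label{extlicci}
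Let $I\subset S$ be licci of codimension $c$ and put $A=S/I$. Then every
$\Ext^i_S(A,A)$ is zero or a maximal Cohen--Macaulay $A$-module.
\end{proposition}
\begin{proof}
We localize at the irrelevant ideal $\gm$. The assertion holds for complete
intersections, so it suffices to pass it from $A$ to a ring $A'$ linked to $A$ by
a complete intersection $B$. The canonical modules $\omega$ and $\omega'$ of $A$
and $A'$ are the kernels of $B\to A'$ and $B\to A$. We have
$\Ext^{c-i}_S(A,A)\cong\Tor^S_i(\omega,A)$, and similarly for $A'$.

Let $V$ be the homotopy fibre of $B\Lt B\to A'\Lt A$. Factoring this map through
$B\Lt A$ and through $A'\Lt B$, we obtain triangles
$$B\Lt\omega'\to V\to\omega\Lt A\qquad\text{and}\qquad
\omega\Lt B\to V\to A'\Lt\omega' .$$
For a $B$-module $N$ we have $\Tor_i^S(B,N)=N^{e}$ with $e=\binom ci$,
functorially in $N$. So the first map of each triangle is injective on homology,
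even after composing with $V\to B\Lt B$. We get exact sequences
\begin{gather*}
0\to(\omega')^{e}\to H_i(V)\to\Tor_i^S(\omega,A)\to0,\\
0\to\omega^{e}\to H_i(V)\to\Tor_i^S(A',\omega')\to0 .
\end{gather*}
By the first, $H_i(V)$ has no local cohomology below $q=\dim B$. The composite
$\omega^e\to H_i(V)\to B^e$ is injective on $H^q_\gm$, because
$H_\gm^{q-1}(A')=0$. The second sequence now shows that
$\Tor_i^S(A',\omega')$ has no local cohomology below $q$.
\end{proof}

\section{The generic determinantal matrix factorization}\label{gen}

In this section we treat a generic linear combination of the maximal minors of
a generic matrix. Fix $t\ge2$ and $c\ge2$, and vector spaces $F$ and $G$ of
dimensions $t$ and $t+c-1$. Let $P_0=\Sym(G\otimes F^*)$, let
$\varphi:G\otimes P_0\to F\otimes P_0$ be the generic map, and let
$\Delta_1,\Delta_2,\dots$ be its maximal minors. We adjoin variables $g_i$ and put
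$$P=P_0[g],\qquad W=\sum g_i\Delta_i .$$
Thus $\Spec\CC[g]=\wedge^tG\otimes\det F^*$, and $W$ is invariant under
$\Gamma=\GL(G)\times\GL(F)$. We write $N[g]$ for $N\otimes_{P_0}P$.

Put $A=M_0=P_0/I_t(\varphi)$, $M=\coker\varphi$ and $M_i=\Sym^iM$ for $i>0$.
Finally set
$$\alpha=\lfloor c/2\rfloor,\qquad\beta=c-1-\alpha,\qquad
\eta=\det F\otimes\det G^* .$$
For $0\le i\le c-1$ the module $M_i$ has a resolution $\cC^i$ of length $c$, a
member of the Eagon--Northcott family, which stays acyclic under every
specialization in which $I_t(\varphi)$ keeps codimension $c$ (\cite{E95},
\S A2.6). The terms of $\cC^\alpha$ are the free modules on
\begin{equation}\label{terms}
\begin{aligned}
&\wedge^jG\otimes\Sym^{\alpha-j}F &&(0\le j\le\alpha),\\
&\wedge^{t+\alpha+j}G\otimes(\Sym^jF)^*\otimes\det F^* &&(0\le j\le\beta),
\end{aligned}
\end{equation}
and its dual is a shift of $\cC^\beta\otimes\eta$. In particular
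\begin{equation}\label{dual}
\mathbf R\!\Hom_{P_0}(M_\alpha,M_\alpha)\cong
M_\alpha\Lt M_\beta\otimes\eta\,[-c].
\end{equation}
We fix a matrix factorization $(\FF,D)$ of $W$ coming from the resolution
$\cC^\alpha[g]$ of $M_\alpha[g]$, which is $\Gamma$-equivariant and homogeneous
for the degree in $g$. Our aim is to show that it is simple.

\vskip 2mm On $\Gr(c,G)\times\PP(F)$ we have tautological sequences
$$0\to K\to G\to Q\to0,\qquad 0\to B\to F\to L\to0,$$
where $K$ has rank $c$, $L$ has rank $1$, and $Q$ and $B$ have rank $t-1$. Let
$Y$ be the total space of $\Hom(Q,B)$. It is proper over $\Spec A$. Let
$\Theta\subset Y$ be the divisor where $Q\to B$ is not invertible, so that
$$\cO(\Theta)=\eta\otimes\det K\otimes L^{-1}.$$
The map $Y\to\Spec A$ identifies $Y-\Theta$ with the orbit $U$ of matrices of
rank $t-1$, and it sends $\Theta$ to $V(I_{t-1}(\varphi))$. On $U$ the module $M$
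is the line bundle $L$, and $\cN=K^*\otimes L$ is the normal bundle.

\begin{lemma}\label{bott}
Let $0\le j\le c$. The $P_0$-modules $H^p(Y,\wedge^j\cN(s\Theta))$ are the same
for $s=j$ and for $s=\alpha+1$. The only non-zero ones are
\begin{align*}
N_j&:=H^0(\wedge^j\cN(s\Theta))=\bigoplus_\mu
\Sc_{(\mu,0^{c-j},(-1)^j)}G\otimes\Sc_{(\mu,-j)}F^*,\\
T_u&:=H^u(\wedge^{c-u}\cN(s\Theta))=\eta\otimes\bigoplus_\nu
\Sc_\nu G\otimes\Sc_{(\nu,-u,u+1-c)}F^*\qquad(1\le u\le\beta).
\end{align*}
Here $\mu\in\ZZ^{t-1}$ and $\nu\in\ZZ^{t-2}$ are non-increasing with entries
$\ge0$, except that the entries of $\mu$ are $\ge-1$ if $j=c$.
\end{lemma}
\begin{proof}
By Cauchy's formula the direct image of $\cO(s\Theta)$ on
$\Gr(c,G)\times\PP(F)$ is the sum of the $\Sc_\mu Q\otimes\Sc_\mu B^*$ over all
non-increasing $\mu$ with $\mu_{t-1}\ge-s$. Put $u=c-j$. We apply Bott's theorem
(\cite{We}, Corollary 4.1.9) to the weights $(\mu,0^u,(-1)^j)$ of $G$ and
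$(\mu,-j)$ of $F^*$. If $\mu_{t-1}\ge0$, both are dominant.

Suppose $\mu_{t-1}=-v$ with $1\le v\le s$, and note that $s\le c$. Add
$(t+c-2,\dots,1,0)$ to the first weight. Its last $c$ entries become the
integers of $[-1,c-1]$ other than $j-1$, and the preceding entry becomes $c-v$.
So there is cohomology only if $v=u+1$ and (when $t>2$) $\mu_{t-2}\ge-1$. It then
lies in degree $u$ and has highest weight
$(\mu_1,\dots,\mu_{t-2},(-1)^{c+1})$.

For $s=j$ the condition $u+1\le s$ means $u\le\beta$. For $s=\alpha+1$ it means
$u\le\alpha$. If $u=\alpha>\beta$, then $j=u$ and the second weight ends with
$(-j-1,-j)$, so it has no cohomology. If $u\le\beta$, the second weight is
dominant. This gives the two formulas, the case $u=0$ contributing to $N_c$. It
also shows that the inclusion of the smaller twist in the larger one is an
isomorphism on cohomology.
\end{proof}

The $N_j$ are torsion-free $A$-modules and $N_0=A$. The $T_u$ are supported on
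$V(I_{t-1}(\varphi))$.

\begin{proposition}\label{ext}
We have $\Ext^j_{P_0}(M_\alpha,M_\alpha)\cong N_j$ for $j<c$, and an exact
sequence
$$0\to T_1\oplus\dots\oplus T_\beta\to\Ext^c_{P_0}(M_\alpha,M_\alpha)
\to N_c\to0 .$$
Moreover $T_u\cong\Sc_{(c-1-u,u)}M\otimes\eta$. An equivariant $P_0$-linear map
$T_u\to T_{u'}$ is zero if $u\ne u'$, and is a scalar if $u=u'$.
\end{proposition}
\begin{proof}
Let $Y'$ be the total space of $\Hom(Q,F)$ over $\Gr(c,G)$, and let
$\cL=(\eta\otimes\det K)^\alpha$. By Bott's theorem $\cL$ has no higher cohomology
on $Y'$, and
$$H^0(Y',\cL)=\bigoplus_{\mu_{t-1}\ge0}\Sc_\mu G\otimes\Sc_{(\mu,-\alpha)}F^*
=H^0(U,L^\alpha).$$
This module is $M_\alpha$, since $M_\alpha$ is maximal Cohen--Macaulay over $A$
and the complement of $U$ in $\Spec A$ has codimension at least $2$. On the other
hand, $M_\beta$ is the derived direct image of $\cK\otimes L^\beta$, where $\cK$
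is the Koszul complex of $G\otimes L^{-1}\to\cO$ on $\Spec P_0\times\PP(F)$. (This
is the usual geometric construction of $\cC^\beta$.) Therefore
$$M_\alpha\Lt M_\beta\cong
\mathbf R\Gamma(Y'\times\PP(F),\cK\otimes\cL\otimes L^\beta).$$
On $Y'\times\PP(F)$ the map $G\otimes L^{-1}\to\cO$ factors through
$Q\otimes L^{-1}\to\cO$, which is regular with zero scheme $Y$. So the homology
sheaves of $\cK$ are the $\wedge^u\cN^*$ on $Y$. We have
$$\wedge^{c-j}\cN^*\otimes\cL\otimes L^\beta\otimes\eta
=\wedge^j\cN((\alpha+1)\Theta),$$
and \eqref{dual} gives an equivariant spectral sequence
$$H^p(Y,\wedge^j\cN((\alpha+1)\Theta))\Longrightarrow
\Ext^{p+j}_{P_0}(M_\alpha,M_\alpha).$$
By Lemma~\ref{bott}, every highest weight for $F^*$ in the term on the left
has last entry $-j$. The differentials change $j$, so they vanish. This proves
the claim for $j<c$. It also shows that $\Ext^c$ maps onto $N_c$, with a kernel
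$T$ which is filtered by the $T_u$.

By \eqref{dual} and Pieri's rule,
$\Ext^c=\bigoplus_{u=0}^\beta\Sc_{(c-1-u,u)}M\otimes\eta$. The summand with $u=0$
is torsion-free over $A$ and the others vanish on $U$. So $T$ is the sum of those
with $u\ge1$. Let $\lambda$ and $\lambda'$ be partitions of $c-1$ with two parts.
The module $\Sc_\lambda M$ is a quotient of $P_0\otimes\Sc_\lambda F$. It can
therefore contain $\Sc_\nu G\otimes\Sc_{(\nu,-\lambda'_2,-\lambda'_1)}F^*$ only if
the second factor occurs in $\Sc_\nu F^*\otimes\Sc_\lambda F$. The skew shape
$(\nu,0,0)/(\nu,-\lambda_2',-\lambda_1')$ is the diagram of $\lambda'$ rotated by
a half-turn, so the Littlewood--Richardson rule forces $\lambda=\lambda'$. Hence
the $u$-th summand of $T$ has exactly the constituents of $T_u$, and the
filtration identifies it with $T_u$.

The last assertion follows from Schur's lemma. Indeed $T_u$ is generated by
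$\Sc_{(c-1-u,u)}F\otimes\eta$, which occurs once in $T_u$ and in no other
$T_{u'}$.
\end{proof}

Next we study contraction with $W$. The natural surjection
$\wedge^tG\to K\otimes\det Q$ defines a section $\sigma$, linear in $g$, of
$$K\otimes\det Q\otimes\det F^*=\cN^*(-\Theta)$$
on $Y\times\Spec\CC[g]$. Its zero scheme $\widetilde\Sigma$ is a vector bundle
over $Y$ and has codimension $c$. Over $U$ the section $\sigma$ is the class of
$W$ in the conormal bundle, as one sees by differentiating the minors at a
matrix of rank $t-1$ in normal form. Contraction with $\sigma$ gives a complex
$$N_\bullet[g]:\quad0\to N_c[g]\to\dots\to N_1[g]\to N_0[g]=A[g].$$
Let $\ga=J(W)\subset P$, and let $\gb\subset P$ be the prime ideal of the image
$\Sigma$ of $\widetilde\Sigma$ in $\Spec P$.

\begin{proposition}\label{koszul}
The variety $\Sigma$ has codimension $2c$ and rational singularities, so $P/\gb$
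is Cohen--Macaulay. We have $H_0(N_\bullet[g])=P/\ga$ and $\ga\subset\gb$. Put
$\overline H_0=\gb/\ga$ and $\overline H_i=H_i(N_\bullet[g])$ for $i>0$. Then there
are equivariant isomorphisms
\begin{equation}\label{iso}
T_u[g]\xrightarrow{\ \sim\ }\overline H_{c-2u-1}\qquad(1\le u\le\beta)
\end{equation}
which raise the degree in $g$ by $u+1$, and all other $\overline H_i$ are zero.
In particular $\ga=\gb$ if $c$ is even.
\end{proposition}
\begin{proof}
The summand of $N_1$ with $\mu=0$ is the space $G^*\otimes F$ of constant vector
fields. Multiply its highest weight vector by one of
$\Sc_\mu G\otimes\Sc_\mu F^*\subset A$. The product is not zero, as $N_1$ is
torsion-free, so it generates the summand of index $\mu$. Thus the constant
vector fields generate $N_1$. It follows that $H_0(N_\bullet[g])$ is the quotient
of $P$ by the $\Delta_i=\partial W/\partial g_i$ and the derivatives of $W$ with
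respect to the entries of $\varphi$. This quotient is $P/\ga$.

The Koszul complex of $\sigma$ has terms $\wedge^j\cN(j\Theta)$ and resolves
$\cO_{\widetilde\Sigma}$. So we have a spectral sequence
$$H^p(Y,\wedge^j\cN(j\Theta))[g]\Longrightarrow
H^{p-j}(\cO_{\widetilde\Sigma}).$$
Its $r$-th differential goes from $(j,p)$ to $(j-r,p-r+1)$ and raises the degree
in $g$ by $r$. By Lemma~\ref{bott} the first page consists of the row
$N_\bullet[g]$ and of the modules $T_u[g]$ at $(c-u,u)$. Apart from $N_0[g]$,
every term has $p<j$. Hence $\cO_{\widetilde\Sigma}$ has no higher cohomology, and
$H^0(\cO_{\widetilde\Sigma})$ is a quotient of $P/\ga$, necessarily $P/\gb$. The map
$\widetilde\Sigma\to\Sigma$ is an isomorphism over $U$. So it is a rational
resolution, and $\Sigma$ has codimension $2c$.

Every differential lowers $j+p$, so none joins two of the $T_u[g]$. The only
possible higher differentials are thus the maps
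$T_u[g]\to H_{c-2u-1}(N_\bullet[g])$ on page $u+1$. The abutment is $P/\gb$, in
degree zero, and this gives the remaining assertions.
\end{proof}

Each $T_u[g]$ will now appear twice on the second page of \eqref{ss}. To see that
the two copies cancel, it will be enough to look at one point. The weight
argument below is of the kind used in the grade restriction rules of \cite{RS}.

\begin{lemma}\label{point}
There is a point $x=(\varphi_0,g_0)\in\Spec P$, with $\varphi_0$ of rank $t-2$,
such that the localization $\FF_x$ is simple.
\end{lemma}
\begin{proof}
Write $F=F'\oplus V$ and $G=G'\oplus\langle e_1,\dots,e_{c+1}\rangle$, with
$\dim V=2$. Let $\varphi_0$ map $G'$ isomorphically onto $F'$ and kill the $e_i$.
Put $w=\lceil c/2\rceil$. Let $g_0$ be the product of
$e_1\wedge e_2+\dots+e_{2w-1}\wedge e_{2w}$ with a generator of
$\det G'\otimes\det F^*$. The group $\SL(V)$ fixes $x$, and $W$ and its first
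derivatives vanish at $x$. Put $\Lambda=\Hom(\langle e_1,\dots,e_{2w}\rangle,V)$.
On $x+\Lambda$ the function $W$ is a sum of $w$ determinants of size two in
disjoint variables. So it is a non-degenerate quadratic form on $\Lambda$.

Let $\overline\FF$ be the cohomology of the fibre $(\FF(x),D(x))$.
Differentiating $D^2=W$ along $v,v'\in\Lambda$, we get
$$[D,\partial_vD]=\partial_vW,\qquad
[\partial_vD,\partial_{v'}D]+[D,\partial_v\partial_{v'}D]
=\partial_v\partial_{v'}W .$$
So the operators $\partial_vD$ make $\overline\FF$ an $\SL(V)$-equivariant module
over the Clifford algebra of $\Lambda$. This algebra is $\End(\mathsf S)$, where
$\mathsf S$ is the spin module. As $\SL(V)$ is simply connected, it acts on
$\mathsf S$, and $\overline\FF=\mathsf S\otimes V'$ for some representation $V'$.
The weights of $\Lambda$ are $1$ and $-1$, each $2w$ times. So the highest weight
of $\mathsf S$ is $w$.

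By \eqref{terms} the weights of $\FF(x)$ are at most $\alpha$, and for $c$ even the
weight $\alpha$ occurs only once. If $c$ is odd, then $w=\alpha+1$ and hence
$V'=0$. If $c$ is even, then $w=\alpha$ and hence $\dim V'\le1$.

Recall that a $\ZZ/2$-graded complex of finite free $P_x$-modules is contractible
as soon as its fibre at $x$ is exact. The fibre of $\End(\FF)$ has cohomology
$\End(\overline\FF)$. So $H(\FF_x)=0$ if $V'=0$. Suppose that
$\overline\FF=\mathsf S$, and let $\partial_1,\dots,\partial_{4w}$ be a basis of
$\Lambda$. The $\partial_iW$ are part of a regular system of parameters of $P_x$.
Map their Koszul complex to $\End(\FF_x)$ by sending the basis element of index
$i_1<\dots<i_r$ to $\partial_{i_1}D\cdots\partial_{i_r}D$. This is a map of
complexes because $[D,\partial_iD]=\partial_iW$. On the cohomology of the fibres it
sends a basis to the monomial basis of the Clifford algebra. Its cone is
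therefore contractible, and $H(\FF_x)$ is generated by the identity.
\end{proof}

We can now prove the result on which the rest of the paper depends.

\begin{theorem}\label{generic}
The matrix factorization $\FF$ of $W$ is simple, and $\gb(\FF)=\gb$.
\end{theorem}
\begin{proof}
We compute the spectral sequence \eqref{ss} of $M_\alpha[g]$. Its first page is
given by Proposition~\ref{ext}. On $U$ the identification of $\Ext^j$ with
$\wedge^j\cN$ obtained there agrees with the usual one up to a non-zero scalar,
since both are equivariant and $\wedge^j\cN$ is an irreducible homogeneous
bundle. The $N_j[g]$ are torsion-free over $A[g]$. So $d_1$ kills the $T_u[g]$,
and it induces the differential of $N_\bullet[g]$ up to non-zero scalars. By
Proposition~\ref{koszul},
$$E_2^c=\bigoplus_{u=1}^\beta T_u[g],\qquad
E_2^i=\overline H_i\ \ (0<i<c),\qquad E_2^0=P/\ga .$$

All $E_2^i$ with $i>0$ are supported on $V(I_{t-1}(\varphi))$, whereas $P/\gb$ is
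a domain which is not supported there. So the higher differentials into $E^0$
have image in $\overline H_0$. The indices of the non-zero $\overline H_i$ all
have the parity of $c-1$, and every $d_r$ changes parity. Hence the only higher
differentials which can be non-zero are
$$d_{u+1}:E^c_{u+1}\longrightarrow\overline H_{c-2u-1}
\qquad(1\le u\le\beta).$$
Like \eqref{iso}, the map $d_{u+1}$ is equivariant and raises the degree in $g$ by
$u+1$. We identify its target with $T_u[g]$ and use the last assertion of
Proposition~\ref{ext}. By induction on $u$, the module $E^c_{u+1}$ is a sum of some
of the $T_{u'}[g]$, including all those with $u'\ge u$, and $d_{u+1}$ is a scalar
$\lambda_u$ on $T_u[g]$ and zero on the other summands.

If $\lambda_u=0$, then $T_u[g]$ is a summand of $E_\infty^c$. Its fibre at the
point $x$ of Lemma~\ref{point} is $\Sc_{(c-1-u,u)}V\ne0$. This contradicts
Lemma~\ref{crit} applied to $\FF_x$. So all $\lambda_u$ are non-zero. We get
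$E^i_\infty=0$ for $i>0$ and $E_\infty^0=P/\gb$, and we conclude by
Lemma~\ref{crit}.
\end{proof}

\section{Smoothness and dimension of the Hodge locus}

We now turn to problems (1)--(3). The first step shows that a simple matrix
factorization deforms in exactly those directions in which its Chern character
stays a Hodge class.

\begin{proposition}\label{hodge}
Let $X=V(f)\subset\PP^{2n+1}$ be smooth of degree $d$, and let $\FF$ be a simple
graded matrix factorization of $f$. Let $\cE$ be the vector bundle on $X$ defined
by $\coker(\FF_1\to\FF_0)$, and put $\gamma=\ch_n(\cE)$. Then
$I(\gamma)=\gb(\FF)$, the germ $\NL(\gamma)$ is smooth with tangent space
$\gb(\FF)_d$, and $\cE$ extends to a vector bundle on the family of hypersurfaces
over $\NL(\gamma)$.
\end{proposition}
\begin{proof}
Let $\cF_i$ be the sum of line bundles on $X$ defined by $\FF_i$. Let
$\xi\in H^2(\cE nd(\cE)(-d))$ be the class of
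\begin{equation}\label{xi}
0\to\cE(-d)\to\cF_1\to\cF_0\to\cE\to0 .
\end{equation}
We first recall why $\xi=\pm\delta(\at\cE)$, where $\at$ is the Atiyah class (cf.\
\cite{HT}). Let $i:X\to\PP=\PP^{2n+1}$ be the inclusion, so that
$\mathbf Li^*i_*\cE$ is the complex $\cF_1\to\cF_0$. By adjunction, $\at(i_*\cE)$ is
a morphism $\mathbf Li^*i_*\cE\to\Omega_\PP|_X\otimes\cE[1]$. By the Leibniz rule
it induces $\pm df:\cE(-d)\to\Omega_\PP|_X\otimes\cE$ in degree $-1$. Its projection
to $\Omega_X\otimes\cE[1]$ is $\mathbf Li^*i_*\cE\to\cE$ followed by $\at\cE$.
Completing this square to a morphism of triangles gives the formula.

Contraction with $\varepsilon$ is an even derivation which commutes with the
trace, and it kills $\xi$. The class $\gamma$ is a non-zero multiple of
$\tr((\at\cE)^n)$. Hence $\delta^n\gamma$ is a non-zero multiple of $\tr(\xi^n)$.

We {\it claim} that $I(\gamma)=\gb(\FF)$. The class $\xi^n$ is obtained by splicing
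$n$ twists of \eqref{xi}. We have $H^i_*(\cE^*)=0$ for $0<i<2n$, since the dual of a
maximal Cohen--Macaulay $S/(f)$-module is maximal Cohen--Macaulay. The map
$$H^0_*(\cE nd(\cE))\longrightarrow H^{2n}_*(\cE nd(\cE)),\qquad
\psi\mapsto\xi^n\psi$$
is a composite of $2n$ connecting maps, and all but the first are therefore
injective. So its kernel consists of the $\psi$ which lift to $\cF_0$, and its
image is $H^0(\FF)$. As $\FF$ is simple, this image is
$S\xi^n\cong S/\gb(\FF)$. In particular $\gb(\FF)\subset I(\gamma)$. Conversely,
let $g\notin\gb(\FF)$ be homogeneous. Then $g\xi^n\ne0$, and Serre duality gives a
$\psi$ with $\tr(g\xi^n\psi)\ne0$. We have $\xi^n\psi=s\xi^n$ for some $s\in S$.
Hence $g\tr(\xi^n)\ne0$, which proves the claim.

Let $\mathcal M$ be the affine scheme of pairs $(D',f')$ with $D'^2=f'$, where
$f'\in S_d$ and $D'$ is an odd endomorphism of $\FF$ whose entries have the same
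degrees as those of $D$. We {\it claim} that $\mathcal M$ is smooth at $(D,f)$. Let
$C'\to C$ be a small extension of Artinian local $\CC$-algebras with kernel
$\CC\epsilon$. Take a deformation of $(D,f)$ over $C$ and lift its coefficients
arbitrarily to a pair $(D',f')$ over $C'$. Then $D'^2-f'=\epsilon\Phi$. The left
side commutes with $D'$, so $[D,\Phi]=0$. As $\FF$ is simple, we can write
$\Phi=g+[D,D'']$ with $g\in S_d$ and with $D''$ of the same degrees as $D$. The pair
$(D'-\epsilon D'',f'+\epsilon g)$ is the required lifting.

The tangent vectors of $\mathcal M$ at $(D,f)$ are the pairs $(D'',g)$ with
$[D,D'']=g$. So the differential of $\mathcal M\to S_d$ has image $\gb(\FF)_d$.
Choose a smooth germ $\mathcal M'\subset\mathcal M$ which embeds in $S_d$ with this
tangent space. The cokernels of $D':\FF_1\to\FF_0$ form a flat family over
$\mathcal M'$ whose members are vector bundles on the smooth hypersurfaces
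$V(f')$. Their Chern characters are the flat transports of $\ch(\cE)$. Since
$\mathcal M'$ is reduced, it is a closed subgerm of $\NL(\gamma)$. By
\eqref{tangent} and the first claim, the two germs have the same tangent space.
As $\mathcal M'$ is smooth, they are equal.
\end{proof}

Let $I\subset S$ have codimension $c$ and let $f\in I_d$ be any form. We attach an
ideal $\gc(I,f)$ to these data in two cases. If $I$ is licci, we put
$$\gc(I,f)=I+\big(\theta(f)\mid\theta\in\Hom(I,S/I)\big).$$
Suppose instead that $I=I_t(\varphi)$ is standard determinantal. We may assume
$t,c\ge2$, for otherwise $I$ is a complete intersection. We write
$f=\sum g_i\Delta_i$ with forms $g_i$ of degree $d-\deg\Delta_i$. This defines a
homomorphism $P\to S$, with $P$ as in Section~\ref{gen}, and we put
$\gc(I,f)=\gb S$.

\begin{proposition}\label{pieces}
In both cases there is a graded matrix factorization $\FF$ of $f$, coming from a
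Cohen--Macaulay module with the same support and the same cycle as $S/I$, such
that $\gc=\gc(I,f)$ has the following properties:
\begin{itemize}
\item[(i)] $J(f)\subset\gc\subset\gb(\FF)$;
\item[(ii)] $\gc=S$ or $\codim\gc\le2c$;
\item[(iii)] if $\codim\gc=2c$, then $S/\gc$ is Cohen--Macaulay, $\FF$ is simple
and $\gb(\FF)=\gc$.
\end{itemize}
\end{proposition}
\begin{proof}
In the determinantal case we specialize the factorization of
Theorem~\ref{generic}. The result is graded, by equivariance, and it comes from
$M_\alpha\otimes S$. The modules $M_\alpha$ and $A$ have the same cycle, and neither
has higher $\Tor$ with $S$. By Serre's $\Tor$ formula, $M_\alpha\otimes S$ and $S/I$
have the same cycle. The chain rule gives $J(f)\subset\ga S\subset\gb S$. The rest
follows from Theorem~\ref{generic}, Proposition~\ref{koszul} and
Lemma~\ref{base}.

In the licci case we let $\FF$ come from $A=S/I$. If $f=0$, then $\gc=I$ and the
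assertions are clear. Let $f\ne0$. The partial derivatives define elements of
$\Hom(I,A)$, so $J(f)\subset\gc$. By \eqref{rings}, $\gc$ kills $\chi(\id)$. This
proves (i). It also shows that $\chi=0$ outside $V(\gc)$, so the complex
$$0\to E_1^c\to\dots\to E^1_1\to E_1^0=A\to0$$
is exact there. Its homology at $E_1^0$ is $S/\gc$, and its terms are maximal
Cohen--Macaulay by Proposition~\ref{extlicci}. Suppose $\gc\ne S$ and
$\codim\gc\ge2c$. At every prime $\gp\supset\gc$ the terms have depth at least $c$.
By the acyclicity lemma of Peskine and Szpiro (\cite{E95}, Lemma 20.11) the complex
resolves $S/\gc$. Hence $\depth(S/\gc)_\gp\ge\dim A_\gp-c$, so $S/\gc$ is
Cohen--Macaulay of codimension exactly $2c$. Finally $E_2^i=0$ for $i>0$, and
Lemma~\ref{crit} applies.
\end{proof}

Putting the two propositions together, we obtain our main result.

\begin{theorem}\label{main}
Let $X=V(f)\subset\PP^{2n+1}$ be a smooth hypersurface of degree $d$, and let
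$Z\subset X$ be a subscheme of dimension $n$. Suppose that $I_Z=I_1+\dots+I_s$,
where each $I_\nu$ is standard determinantal or licci, of codimension $c_\nu$, and
$\sum c_\nu=n+1$. Then $\NL([Z])$ is smooth, and the flat transport of $[Z]$ is
algebraic at each of its points. The tangent space of $\NL([Z])$ is $I([Z])_d$. If
$f=\sum f_\nu$ with $f_\nu\in(I_\nu)_d$, then
$$I([Z])=\gc(I_1,f_1)+\dots+\gc(I_s,f_s).$$
\end{theorem}
\begin{proof}
Let $\FF_\nu$ be the factorization of $f_\nu$ given by Proposition~\ref{pieces}, let
$M^{(\nu)}$ be the module it comes from, and put $\gc_\nu=\gc(I_\nu,f_\nu)$. The
$M^{(\nu)}$ are Cohen--Macaulay and their supports meet properly. So the tensor
product of their resolutions resolves $M'=\bigotimes M^{(\nu)}$, and
$\FF=\bigotimes\FF_\nu$ is a matrix factorization of $f$ which comes from $M'$. The
cycles of $M'$ and of $S/I_Z$ both equal the intersection product of the cycles of
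the $S/I_\nu$. The bundle $\cE$ of $\FF$ is a twist of an even syzygy of $M'$ over
$S/(f)$. Consequently
$$\ch_n(\cE)\in[Z]+\QQ h^n .$$
By Proposition~\ref{hodge} it remains to show that $\FF$ is simple with ideal
$\sum\gc_\nu$.

If some $\gc_\nu=S$, then $\FF_\nu$ is contractible. So is $\FF$, and we are done.
Otherwise $\sum\gc_\nu$ is a proper homogeneous ideal. It contains $J(f)$ and $X$ is
smooth, so
$$2n+2=\codim\sum\gc_\nu\le\sum\codim\gc_\nu\le\sum2c_\nu=2n+2 .$$
Thus $\codim\gc_\nu=2c_\nu$ for every $\nu$, and Proposition~\ref{pieces}(iii)
applies. The external tensor product of the $\FF_\nu$ over
$S\otimes_\CC\dots\otimes_\CC S$ is then simple, and its cohomology
$\bigotimes_\CC S/\gc_\nu$ is Cohen--Macaulay of codimension $2n+2$. We conclude by
applying Lemma~\ref{base} to the multiplication map onto $S$.
\end{proof}

\begin{remark}
The theorem gives the variational Hodge conjecture in its global form. Take a
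family of smooth hypersurfaces $X_y\subset\PP^{2n+1}$ over an irreducible variety,
with a flat family of Hodge classes $\gamma_y$, and assume that $\gamma_y=[Z]$ for
one $y$, with $Z$ as above. The set of $y$ for which $\gamma_y$ is algebraic is a
countable union of closed subvarieties. By Theorem~\ref{main} it contains a
non-empty Euclidean open set. So every $\gamma_y$ is algebraic.
\end{remark}

For a single determinantal ideal we can be more precise. Let $t\ge2$ and let
$$\varphi:\bigoplus_{j=1}^{t+n}S(-a_j)\longrightarrow\bigoplus_{i=1}^tS(-b_i)$$
be a graded map whose maximal minors define a scheme $Z$ of dimension $n$. Put
$\ell=\sum a_j-\sum b_i$, and $a_J=\sum_{j\in J}a_j$ for a set of indices $J$. Let
$\Psi$ be the map $(\varphi',g')\mapsto\sum g'_i\Delta_i(\varphi')$ from the affine
space of matrices and coefficients of the given degrees to $S_d$.

\begin{theorem}\label{det}
Suppose that $f=\Psi(\varphi,g)$ defines a smooth hypersurface.
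\begin{itemize}
\item[(i)] The codimension of $\NL([Z])$ in $S_d$ is the coefficient of $z^d$ in
$$\frac1{(1-z)^{2n+2}}\sum_{|J|=n+1}\ \prod_{j\in J}
\frac{(1-z^{d-\ell+a_J-a_j})\prod_{i=1}^t(1-z^{a_j-b_i})}
{\prod_{l\notin J}(1-z^{a_j-a_l})} .$$
Here $J\subset\{1,\dots,t+n\}$. The sum is first computed as a Laurent polynomial
in independent variables $z^{a_j},z^{b_i},z^d$ and then specialized.
\item[(ii)] The germ of $\Psi$ at $(\varphi,g)$ maps to $\NL([Z])$. If $n$ is odd, it
is a submersion onto $\NL([Z])$. If $n=2k$, the cokernel of
$d\Psi$ in $T_f\NL([Z])$ is isomorphic to
$$\big(\Sc_{(k,k)}\coker\varphi\big)_{\ell-kd}\, .$$
\end{itemize}
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{gen} with $c=n+1$. By Theorem~\ref{main} and
Lemma~\ref{base} we have $I([Z])=\gb S$ and $\Tor_i^P(P/\gb,S)=0$ for $i>0$.

(i) The Hilbert series of $S/\gb S$ is thus obtained by specializing the class of
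$P/\gb$ in torus-equivariant $K$-theory. In $\Gr(c,G)\times\Spec P$ consider the
locus where $\varphi|_K=0$ and $g$ maps to zero in
$K\otimes\det Q\otimes\det F^*$. It is a vector bundle over $\Gr(c,G)$ and a
resolution of $\Sigma$. As $\Sigma$ has rational singularities, the derived direct
image of its structure sheaf is $P/\gb$. We apply the localization formula to its
Koszul resolution. At the fixed point where $K$ is spanned by the columns in $J$,
the cotangent space of $\Gr(c,G)$ has degrees $a_j-a_l$, for $j\in J$ and
$l\notin J$. The equations are the entries of these columns, of degrees $a_j-b_i$,
and the coefficients of the minors which use exactly one column $j\in J$, of
degrees $d-\ell+a_J-a_j$. This gives the formula.

(ii) Matrices near $\varphi$ define a flat family of subschemes, so the germ of
$\Psi$ maps to $\NL([Z])$. The image of $d\Psi$ is $(\ga S)_d$. If $n$ is odd, then
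$\ga=\gb$ by Proposition~\ref{koszul}. If $n=2k$, then $\beta=k$ and \eqref{iso} gives
an exact sequence
$$0\to T_k[g]\to P/\ga\to P/\gb\to0 ,$$
which stays exact after tensoring with $S$. Its first map becomes homogeneous of
degree $(k+1)d$, and $\eta$ becomes $S(\ell)$. By Proposition~\ref{ext},
$$\gb S/\ga S\cong(\Sc_{(k,k)}\coker\varphi)(\ell-(k+1)d),$$
and we take the part of degree $d$.
\end{proof}

\begin{example}\label{ex}
Let $Z\subset\PP^5$ be the smooth surface given by a general $t\times(t+2)$ matrix
of linear forms, and let $d=t+2$. A general hypersurface of degree $d$ through $Z$ is
smooth. We have $\ell=d$ and $\dim(\wedge^2\coker\varphi)_0=\binom t2$. So the
hypersurfaces containing such a surface form a family whose dimension is
$\binom t2$ less than that of $\NL([Z])$. For $t=2$ the surface is a quartic scroll,
and so are its small deformations. The quartic fourfolds containing a quartic
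scroll have codimension $16$, while the Hodge locus has codimension $15$. Problem
(3) has a negative answer here, although the class stays algebraic.
\end{example}

\begin{corollary}\label{licci}
Let $X\subset\PP^{2n+1}$ be a smooth hypersurface, and let $Z\subset X$ be a licci
scheme of dimension $n$ which is generically a complete intersection. Then
$\NL([Z])$ is smooth and consists of the hypersurfaces near $X$ which contain a
deformation of $Z$ near $Z$. This applies to every reduced arithmetically
Gorenstein surface in a smooth fourfold $X\subset\PP^5$.
\end{corollary}
\begin{proof}
Put $I=I_Z$ and $A=S/I$. The obstructions to deforming $A$ lie in the cotangent
module $T^2(A/S,A)$, which is a submodule of $\Ext^1_S(I,A)=\Ext^2_S(A,A)$. It
vanishes at the generic points of $A$, so it is zero by
Proposition~\ref{extlicci}. Hence the scheme of homogeneous ideals $I'$ with the
Hilbert function of $I$ is smooth at $I$, with tangent space $\Hom(I,A)_0$. The pairs
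$(I',f')$ with $f'\in I'_d$ form a vector bundle over it. Its germ at $(I,f)$ maps to
$\NL([Z])$, and the image of the differential is $\gc(I,f)_d$. By
Theorem~\ref{main} the map is a submersion onto $\NL([Z])$. For the last assertion,
recall that Gorenstein ideals of codimension three are licci \cite{Wa}.
\end{proof}

Our last application concerns the Fermat cubic $X$, given by $f=\sum x_i^3$, with
$n\ge2$. For $0\le i\le n-2$ write $x_{2i}^3+x_{2i+1}^3=y_iq_i$ with $y_i$ linear.
Factor the remaining terms into linear forms,
$$x_{2n-2}^3+x_{2n-1}^3=u_1u_2u_3,\qquad x_{2n}^3+x_{2n+1}^3=v_1v_2v_3 .$$
The linear spaces $\Pi_{ij}=V(y_0,\dots,y_{n-2},u_i,v_j)$ lie on $X$, and
$\Pi_{11}\cap\Pi_{22}$ has dimension $n-2$. The following is part 1 of Conjecture 1
of \cite{Mo}, together with the description of the Hodge locus conjectured in
\S5 of that paper. For other linear combinations of two linear spaces see
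\cite{Kl2}.

\begin{corollary}\label{fermat}
The Hodge locus of $[\Pi_{11}]-[\Pi_{22}]$ at the Fermat cubic is smooth. It consists
of the cubics containing a deformation of the degenerate scroll
$Z=\Pi_{11}\cup\Pi_{12}\cup\Pi_{32}$. It is strictly larger than the locus to which
the triple $(X,\Pi_{11},\Pi_{22})$ deforms.
\end{corollary}
\begin{proof}
The cycle $\Pi_{12}+\Pi_{22}+\Pi_{32}$ is a linear section of $X$, so
$[\Pi_{11}]-[\Pi_{22}]=[Z]-h^n$. We have
$$f=\sum y_iq_i+\det\begin{pmatrix}u_1&v_1&0\\0&u_3&v_2\\v_3&0&u_2\end{pmatrix},$$
and $I_Z$ is generated by the $y_i$ and the maximal minors of the first two rows.
Thus $Z$ is reduced and arithmetically Cohen--Macaulay of codimension two in a linear
space, hence licci. Corollary~\ref{licci} gives the first two assertions.

Replacing the upper right zero of the matrix by multiples of $x_0$, we obtain a curve
in $\NL([Z])$ with tangent vector $x_0u_3v_3$. By Theorem~\ref{main},
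$$I([\Pi_{11}])=(y_0,q_0,\dots,y_{n-2},q_{n-2},u_1,u_2u_3,v_1,v_2v_3).$$
The quotient by this ideal is a tensor product of $n+1$ rings $\CC[z]/(z^2)$, in which
$x_0,u_3,v_3$ generate three different factors. So $x_0u_3v_3\notin I([\Pi_{11}])$, and
the curve does not lie in $\NL([\Pi_{11}])$.
\end{proof}

\section{Conjectures}

Theorem~\ref{main} is a statement with rational coefficients. Its proof deforms a
class in $K$-theory whose $n$-th Chern class is $\pm(n-1)!\,[Z]$, so this multiple of
$[Z]$ stays the class of an integral cycle. We expect that the factor is not needed.

\begin{conjecture}
Under the hypotheses of Theorem~\ref{main}, the flat transport of $[Z]$ to any point
of $\NL([Z])$ is the class of a cycle with integer coefficients.
\end{conjecture}

By what we have just said, this is true for $n\le2$. It is also true whenever $Z$
itself deforms along the Hodge locus. This covers the schemes of
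Corollary~\ref{licci}, and the determinantal schemes for which $n$ is odd or the
cokernel in Theorem~\ref{det}(ii) vanishes.

Our results say nothing about ideals of non-maximal minors, unless they are licci.
The proof of Theorem~\ref{generic} uses the fact that all the modules $T_u$ are
detected at a single matrix of corank two. We do not know whether the Hodge loci of
these more general determinantal cycles are always smooth.

\end{document}
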